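\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\pa}{\partial}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\ind}{\operatorname{ind}}

\begin{document}
\title[Double points and non-zero contact homology]{Double Points of Exact
Lagrangian Immersions with Non-zero Contact Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show what becomes of the double point estimate of Ekholm, Etnyre and
Sullivan when the DGA of an exact Lagrangian immersion $M\to\C^n$ is not
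assumed to be good, but only to have non-zero homology over $\Z_2$. The number
of double points is then at least $\log_2(1+\frac13\cl(M))$, where $\cl$
denotes cup-length. This is optimal up to an additive constant: the minimum for
the $n$-torus is $\log_2n+O(1)$, compared with $2^{n-1}$ for good DGA's. More
generally, for $n\ge3$ every closed connected $n$-manifold which has a
Lagrangian immersion has an exact one with non-zero contact homology and at
most $\max(\frac12|\chi(M)|,4n)+C$ double points, where $C$ is an absolute
constant. We also extend the estimate by half the sum of the Betti numbers to
DGA's with a representation in an algebra $B$ such that $B\otimes B^{\rm op}$
has the rank property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Legendrian contact homology is the main source of lower bounds for the number
of double points of exact Lagrangian immersions. Let $M$ be a closed connected
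$n$-manifold, let $f\colon M\to\C^n$ be a self-transverse exact Lagrangian
immersion with embedded Legendrian lift, and let $R(f)$ be its number of double
points. Ekholm, Etnyre and Sullivan \cite{EES} proved that
\begin{equation}\label{eqhalf}
R(f)\ge\tfrac12\dim H_\ast(M;\Lambda)
\end{equation}
if the differential graded algebra (DGA) of the lift is good, that is, has an
augmentation. Here $\Lambda$ is a field, equal to $\Z_2$ unless $M$ is spin. A
graded refinement appears in \cite{EESa}. Dimitroglou Rizell and Golovko
\cite{DG} replaced the augmentation by a finite dimensional representation, and
Li \cite{Li} obtained a version for sheaves. Some hypothesis is needed:
Sauvaget \cite{Sa} and Ekholm, Eliashberg, Murphy and Smith \cite{EEMS}
constructed immersions which violate \eqref{eqhalf}. These examples have
vanishing contact homology.

This leaves the question whether \eqref{eqhalf} holds whenever the contact
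homology is non-zero. The question is studied in \cite{DG}, where it is shown
that the dimension count behind \eqref{eqhalf} can break down. For non-zero
contact homology without finite dimensional representations, the bounds
obtained there are $R(f)\ge3$ and, in some cases,
$R(f)\ge\frac12|\chi(M)|+2$. We know of no later improvement.

In this paper we answer the question in the negative and find the estimate
which replaces \eqref{eqhalf}. Let $\cl(M)$ be the largest number of classes of
positive degree in $H^\ast(M;\Z_2)$ with non-zero product. We prove (Theorem
\ref{thmcup}) that if the contact homology over $\Z_2$ is non-zero then
\begin{equation}\label{eqcup}
R(f)\ge\log_2\left(1+\tfrac13\cl(M)\right).
\end{equation}
This is the best possible up to an additive constant. Indeed, we show (Theorem
\ref{thmfew}) that there is an absolute constant $C$ such that for $n\ge3$ the
minimum over immersions of the torus $T^n$ with non-zero contact homology
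satisfies
\begin{equation}\label{eqtorus}
\log_2n-2\ \le\ \min R(f)\ \le\ \log_2n+C.
\end{equation}
The corresponding minimum is $2^{n-1}$ for good DGA's \cite{EES}, and is at
most $2$ if no condition is imposed \cite{EEMS}. Moreover, \eqref{eqhalf} fails
by an arbitrarily large factor in each dimension $n\ge3$. By the same theorem,
{\em every} $M$ with $TM\otimes\C$ trivial has an immersion with non-zero
contact homology and
\begin{equation}\label{eqall}
R(f)\le\max\bigl(\iota(M),\,4n\bigr)+C.
\end{equation}
Here $\iota(M)$ equals $\frac12|\chi(M)|$ if $M$ is orientable and $0$
otherwise; it is a lower bound for $R(f)$ for topological reasons. Finally, we
weaken the hypothesis under which \eqref{eqhalf} itself is known (Theorem
\ref{thmrank}). A representation in any algebra $B$ such that
$B\otimes B^{\rm op}$ has the rank property suffices. This includes all
algebras of subexponential growth.

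The examples rest on a geometric version of the isomorphism
$V\cong V\oplus V\oplus V$ for an infinite dimensional vector space $V$
(compare Leavitt \cite{Le}). We construct a Legendrian sphere with non-zero
contact homology such that, after connected sum with it, three Reeb chords of
equal length can be exchanged for one by a Legendrian isotopy. Legendrian knots
whose DGA's have only infinite dimensional representations were first found by
Sivek \cite{Si2}; see also \cite{DG}. The idea of removing double points at a
conical point is due to Eliashberg and Murphy \cite{EM}, and is used in
\cite{EEMS}. Their cones have loose links and they use Murphy's $h$-principle,
whereas our move is explicit. The proof of \eqref{eqcup} combines products from
parallel copies, as in \cite{BC}, with the Lusternik--Schnirelmann principle
that classes of positive degree shift critical levels, as in \cite{Fl1}.

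We prove \eqref{eqcup}--\eqref{eqall} only over $\Z_2$, and our construction
does not cover surfaces. We do not know whether $4n$ in \eqref{eqall} can be
replaced by $\log_2n$ for all $M$.

Section \ref{secbasic} fixes notation and collects known constructions. In
Section \ref{seccone} we construct the sphere, and in Section \ref{secexch} we
use it to exchange Reeb chords. Section \ref{secex} contains the examples. The
lower bounds are proved in Section \ref{secdbpt}, which is independent of
Sections \ref{seccone}--\ref{secex}.

\section{Basic notions}\label{secbasic}
In this section we recall what we need about contact homology and Legendrian
surgery. We use coordinates $(u,v,z)\in\R^n\times\R^n\times\R=\C^n\times\R$ and
the contact form $\alpha=dz-v\cdot du$. The Lagrangian projection $\Pi$ forgets
$z$ and the front projection forgets $v$. Double points of $\Pi(L)$ correspond
to Reeb chords of the Legendrian submanifold $L$, and the {\em length} of a
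chord is the difference of the $z$-coordinates of its endpoints.

If $L$ is connected, the degree $|c|$ of a chord is defined modulo the Maslov
number. If $L$ is oriented, connected or not, the parity of $|c|$ is determined
by the intersection sign of the upper and lower sheets, and we put
$\sigma(L)=\sum_c(-1)^{|c|}$. For $n$ even,
$|\sigma(L)|=\frac12|\chi(L)|$; see \cite{EES1}.

A {\em saucer} is a Legendrian sphere whose front consists of two graphs over a
ball, one above the other, which meet in a cusp edge. Its chords are the
critical points of the difference of the two functions. Their lengths are the
critical values and their degrees are the Morse indices. Every saucer is
Legendrian isotopic to the {\em standard sphere}, which has one chord and
bounds a Lagrangian disk.

\subsection{Representations}
Let $(\A(L),\pa)$ be the unital DGA freely generated by the chords of (a
generic perturbation of) the closed Legendrian submanifold $L$, with all
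homology classes set equal to $1$. Coefficients are in $\Z_2$ except in
Subsection \ref{ssecrank}. A {\em representation} is a unital algebra map
$\rho\colon\A(L)\to B$, with $B\ne0$, such that $\rho\circ\pa=0$. It factors
through the {\em characteristic algebra} $\CC(L)$, the quotient of $\A(L)$ by
the two-sided ideal generated by the boundaries \cite{Ng}.

We call $L$ {\em non-acyclic} if the homology of $\A(L)$ is non-zero. This
property is invariant under Legendrian isotopy, and by
\cite[Corollary 1.2]{D3} it is equivalent to $\CC(L)\ne0$. Fix a vector space
$V$ with a countably infinite basis. Since $\CC(L)$ has countable dimension,
$L$ is non-acyclic if and only if $\A(L)$ has a representation in $\End(V)$.

\begin{lma}\label{lmaclosure}
The following are non-acyclic:
\begin{itemize}
\item[(a)] the positive end of an exact Lagrangian cobordism whose negative end
is empty or non-acyclic;
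\item[(b)] the front $S^m$-spinning of a non-acyclic Legendrian knot;
\item[(c)] a link which is a union of (possibly overlapping) non-acyclic
sublinks;
\item[(d)] the union of any $L$ with a small translate of $L$ in the
$z$-direction.
\end{itemize}
\end{lma}
\begin{proof}
An exact cobordism induces a unital DGA map $\A(L_+)\to\A(L_-)$
\cite{Ek,EHK,D2}, and the DGA of a spun knot has a unital DGA map to that of
the knot \cite[Theorem 3.1]{DG}. This gives (a) and (b).

For (c), let $L_i$ be the components of the link. Suppose we assign a vector
space $V_i$ to each $L_i$, and a map $V_j\to V_i$ to each chord with lower end
on $L_j$ and upper end on $L_i$. The words in $\pa c$ are composable, so we may
ask that every $\pa c$ evaluate to zero. A representation of a sublink in
$\End(V)$ gives such data, with $V_i=0$ off the sublink. In the direct sum over
the given sublinks every $V_i$ has countably infinite dimension. Identifying
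each $V_i$ with $V$ gives a representation.

For (d), take an embedded curve $\gamma$ in the strip $|z|<2\epsilon$ of the
$(s,z)$-plane, whose ends go to $s=+\infty$ along $z=0$ and $z=\epsilon$, and
which satisfies $\int_\gamma e^s\,dz=0$. For small $\epsilon$, the set
$\{(s,p+z\pa_z)\colon p\in L,\ (s,z)\in\gamma\}$ is an embedded exact
Lagrangian filling of the union. Now apply (a).
\end{proof}

\subsection{Charts and surgery}
A {\em chart} on an open set $U\subset\C^n$ is a map
$\phi\colon U\times\R\to\C^n\times\R$ of the form
$\phi(w,z)=(\varphi(w),z+F(w))$, where $\varphi$ is an embedding and
$\phi^\ast\alpha=\alpha$. Charts preserve chords and their lengths.

\begin{lma}\label{lmaext}
Let $Z\subset\C^n$ be an embedded isotropic disk of dimension less than $n$,
let $\phi$ be a chart near a compact subpolyhedron $\Theta\subset Z$, and let
$\Phi\colon Z\to\Sp(2n)$ agree with $d\varphi$ near $\Theta$. Let
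$X\subset\C^n$ be a compact set, covered by countably many submanifolds of
dimension at most $n$, with $\varphi^{-1}(X)\cap Z\subset\Theta$. Then the germ
of $\phi$ along $\Theta$ extends to a chart near $Z$ such that
$\varphi^{-1}(X)\cap Z\subset\Theta$ and $d\varphi|_Z$ is homotopic to $\Phi$
relative to $\Theta$.
\end{lma}
\begin{proof}
Lift $Z$ to an isotropic disk in $\C^n\times\R$. By Gromov's relative
$h$-principle for isotropic immersions \cite[Chapter 7]{CE}, the restriction of
$\phi$ to this disk near $\Theta$ extends to an isotropic immersion whose
differential is homotopic to $\Phi|_{TZ}$ relative to $\Theta$. Since
$\dim Z<n$, after a generic perturbation away from $\Theta$ its projection to
$\C^n$ is an embedding which maps $Z\setminus\Theta$ into the complement of
$X$. The group $\Sp(2n)$ fibers over the space of isotropic frames, so the
homotopy lifts to a homotopy of $\Phi$. It ends at a symplectic bundle map
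extending the differential of the embedding. The isotropic neighborhood theorem
\cite[Chapter 6]{CE} realizes this bundle map by a chart.
\end{proof}

A {\em framing} of a manifold is a stable trivialization of its complexified
tangent bundle. It determines an integral Maslov class, which reduces to $w_1$
modulo $2$. Legendrian submanifolds and Lagrangian cobordisms are canonically
framed. A {\em one-step cobordism} is obtained from a collar by attaching
handles, possibly of different indices, along disjoint spheres.

\begin{lma}\label{lmasurgery}
Let $L_-$ be chord generic. Let $W$ be a one-step cobordism starting at $L_-$,
with handles of indices between $1$ and $n-1$, and with a framing which extends
that of $L_-$. Then $W$ is realized, with its framing up to homotopy, by an
exact Lagrangian cobordism from $L_-$ to some $L_+$. The chords of $L_+$ are
those of $L_-$ and one chord of degree $n-j$ for each $j$-handle. The new
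chords can all be given the same, arbitrarily small, length.
\end{lma}
\begin{proof}
We use Legendrian ambient surgery \cite[Section 4]{D1}. Write
$u=(u',u'')\in\R^j\times\R^{n-j}$ and consider the fronts
$$
z^2=\bigl(\vartheta(|u'|^2-1)-|u''|^2\bigr)^3 .
$$
Before the surgery $\vartheta(s)=s$. After it, $\vartheta$ and $\vartheta'$ are
positive on $[-1,\infty)$ and $\vartheta(s)=s$ for $s\ge\eta$. For small
$\eta>0$ the surgery and its exact Lagrangian trace are supported in a small
neighborhood of the isotropic disk $Z=\{|u'|\le1,\ u''=0,\ v=0\}$. There is one
new chord, of degree $n-j$ and length $2\vartheta(-1)^{3/2}$.

We may assume that the attaching spheres avoid the endpoints of chords. By
Weinstein's neighborhood theorem, the attaching map of a $j$-handle extends to
a chart near $\Theta=\pa Z$ which takes the model into $L_-$. Comparing the
framing of $W$ with that of the model trace gives an extension of $d\varphi$
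over $Z$ with values in the stable unitary group. Since $j<n$, it compresses to
an extension $\Phi\colon Z\to\Sp(2n)\simeq U(n)$. Apply Lemma \ref{lmaext} to
the handles one at a time, with $X$ the union of $\Pi(L_-)$ and the disks
already placed. Then transplant the model surgeries by the resulting charts.
\end{proof}

We form connected sums by translating the summands far apart in the
$u$-direction and attaching $1$-handles. By Lemma \ref{lmaclosure} this
preserves non-acyclicity.

\section{A Legendrian sphere with a conical point}\label{seccone}
In this section we construct a non-acyclic knot whose front has a triple point
in a special position. We then spin it to a sphere and degenerate part of the
sphere to a cone.

\subsection{The knot}
\begin{lma}\label{lmaknot}
There is a non-acyclic Legendrian knot $\hat K\subset\R^3$ of rotation number
zero whose front, in coordinates $(r,\zeta)$ with $r>0$, consists of an arc $K$
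and a strand below $K$ joined to its ends by cusps, such that:
\begin{itemize}
\item[(i)] outside a compact subset of $\{1<r<2\}$, $K$ lies on the axis
$\zeta=0$ and has Maslov potential $0$;
\item[(ii)] over $r=\frac32$, $K$ has exactly three strands. They all pass
through $(\frac32,0)$, and their Maslov potentials are $0,1,0$.
\end{itemize}
\end{lma}
\begin{proof}
We use the description of the DGA of a front whose right cusps all lie at the
far right \cite{Ng,Si1}. The generators are the crossings and the right cusps.
Number the strands meeting a vertical line from the top. For $i<j$ let $D_{ij}$
be the sum of the boundary words of the admissible half-disks to the left of
the line which end on it between strands $i$ and $j$; put $D_{ij}=0$ for
$i\ge j$. For a generator $c$ on strands $k,k+1$, with $D$ taken just to its
left, $\pa c=D_{k,k+1}$ if $c$ is a crossing and $\pa c=1+D_{k,k+1}$ if $c$ is
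a right cusp.

We build the front and a representation $\rho$ in $\End(V)$ from left to right,
and write $D$ also for $\rho(D)$. This is an operator on a sum of copies $V_a$
of $V$, one for each strand $a$. A left cusp inserts a block
$\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. Whenever
$D_{k,k+1}=0$ we may insert a crossing $c$ of strands $k,k+1$, with any value
$\rho(c)=\gamma$. The boundary of a half-disk either passes through $c$ or has
a convex corner there. Hence $D$ changes to $G_\gamma DG_\gamma^{-1}$, where
$G_\gamma=\left(\begin{smallmatrix}0&1\\1&\gamma\end{smallmatrix}\right)$ acts
on summands $k,k+1$. For $\gamma=0$ this just reorders the strands.

{\em Claim. If all entries of $D$ among three consecutive strands vanish, then
a pure braid on these strands can be used to conjugate $D$ by any permutation
of the basis of $V^3$.}

All crossings among these strands are allowed, and remain so. The products
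$G_0G_\gamma$ and $G_\gamma G_0$ come from pure braids. They are the elementary
matrices $e_{k,k+1}(\gamma)$ and $e_{k+1,k}(\gamma)$, which are their own
inverses and generate all elementary matrices. An involution which exchanges a
subset of the $i$th basis with a subset of the $j$th, $i\ne j$, equals
$e_{ij}(\gamma)e_{ji}(\gamma^T)e_{ij}(\gamma)$, where $\gamma$ is the matrix of
the partial bijection. An involution within one basis is conjugate to one of
this kind by another of this kind, which moves one element of each transposed
pair to a second basis. So all involutions of the basis of $V^3$ are obtained.
Every permutation is a product of two involutions, and the claim follows.

Start with three left cusps, one above the other, with strands
$(a_1,b_1,a_2,b_2,w,o)$. Then $D$ consists of the identity maps
$V_{b_i}\to V_{a_i}$ and $V_o\to V_w$. Fix a basis preserving isomorphism
$\theta\colon V^2\to V$ and proceed as follows.
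\begin{enumerate}
\item Reorder the strands to $(a_1,a_2,w,b_1,b_2,o)$.
\item Apply the claim to $(a_1,a_2,w)$, with the permutation given by
$\theta\colon V_{a_1}\oplus V_{a_2}\to V_{a_1}$ and
$\theta^{-1}\colon V_w\to V_{a_2}\oplus V_w$.
\item Apply the claim to $(w,b_1,b_2)$, with the permutation given by
$\theta\colon V_{b_1}\oplus V_{b_2}\to V_{b_2}$ and
$\theta^{-1}\colon V_w\to V_w\oplus V_{b_1}$.
\item Reorder the strands to $(a_1,b_2,w,a_2,b_1,o)$.
\end{enumerate}
Now $D$ consists of the identity $V_{b_2}\to V_{a_1}$ and an isomorphism
$V_o\to V_w\oplus V_{a_2}\oplus V_{b_1}$. Insert a half twist on $(w,a_2,b_1)$
with $\rho=0$ on its crossings, and use the claim to restore the matrix $D$.
Insert a new left cusp directly below the top two strands. Name the lower six
strands $(a_1',b_2',w',a_2',b_1',o)$, so that $w'=b_1$, $a_2'=a_2$ and
$b_1'=w$. Their matrix is the one obtained after step (4). Undo steps (4)--(1)
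on them, by moves of the same kinds. We reach the order
$$
(a_1,b_2,a_1',b_1',a_2',b_2',w',o)
\quad\text{with}\quad D_{12}=D_{34}=D_{56}=D_{78}=1 .
$$
Close the front with four right cusps. Then $\rho\circ\pa=0$.

Following the cusps, we meet the eight strands in the cyclic order
$$
o,\quad w=b_1',\quad a_1',\quad b_2',\quad a_2'=a_2,\quad b_2,\quad a_1,\quad
b_1=w' .
$$
So we have a knot, and $-1,0,1,0,1,0,1,0$ is a Maslov potential on it. Let $K$
be the complement of the strand $o$, which has no crossings. The top two
strands have no crossings after step (4), so their right cusp can be retracted
to the left of the half twist. Deform the half twist to a triple point, as in
the third Reidemeister move. A planar isotopy now gives (i) and (ii).
\end{proof}

\subsection{The cone and the sphere}
Extend $K$ along $\zeta=0$ to all $r\ge0$ and write
$u=(t,x)\in\R\times\R^{n-1}$. For functions $\kappa(t)\ge0$ and $\lambda(t)>0$,
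where $\kappa$ has no positive critical value, the set
$$
\Gamma(\kappa,\lambda)=\left\{\bigl(t,\lambda(t)x,\lambda(t)^2\zeta\bigr)\colon
\bigl(\sqrt{\kappa(t)+|x|^2},\,\zeta\bigr)\in K\right\}
$$
is the front of an embedded Legendrian submanifold. Indeed, its non-flat part
is the pull-back of $K$ by a submersion, transformed by a fiber preserving
diffeomorphism. We also allow $\lambda(t)=|t|$ near $t=0$, in which case we add
the zero section over $t=0$. The result is then singular at the origin only.

Let $Q$ be the singular Legendrian with front $\Gamma(0,|t|)$. It has the
following properties.
\begin{itemize}
\item[(Q1)] It is invariant under the dilations $(u,v,z)\mapsto(su,sv,s^2z)$,
$s>0$. Hence $|v|\le A|u|$ on $Q$ for some constant $A$, and $u\cdot v=2z$ on
$Q$. In particular $Q$ has no chords.
\item[(Q2)] Over the unit vector $e_1=(1,0)$ it has one point, with $v=0$,
$z=0$ and Maslov potential $0$. Over a unit vector $e_3$ with $|x|=\frac32t$ it
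has three points, with $z=0$ and Maslov potentials $0,1,0$. Their
$v$-coordinates are multiples of the gradient of $|x|/t$, so they lie on a line
through $0$ orthogonal to $e_3$. Near each of these four points $Q$ is a graph
over $u$-space.
\end{itemize}
Let $\nu>0$ be a smooth function with $\nu(t)=|t|$ for $|t|\ge1$. Let $Q^1$ be
a compactly supported chord generic perturbation of the Legendrian with front
$\Gamma(0,\nu)$, and let $Q^\epsilon$ be its dilation by $\epsilon$. It agrees
with $Q$ outside a set of diameter $O(\epsilon)$.

\begin{dfn}
A compact set $L^0\subset\C^n\times\R$ is {\em conical} if it coincides with
$Q$ over some ball around $0\in\C^n$, and $L^0\setminus\{0\}$ is a connected
chord generic Legendrian submanifold. For small $\epsilon>0$ its
{\em smoothing} $L^\epsilon$ is obtained by replacing $Q$ with $Q^\epsilon$.
\end{dfn}
The Legendrian isotopy class of $L^\epsilon$ does not depend on $\epsilon$. Its
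chords are those of $L^0$ and those of $Q^\epsilon$.

\begin{lma}\label{lmasphere}
For a suitable choice of $Q^1$ there is a conical $\Sigma^0$ whose smoothing
$\Sigma^\epsilon$ is non-acyclic, is diffeomorphic to $S^n$, and has a number
of chords which does not depend on $n\ge2$.
\end{lma}
\begin{proof}
Let $\Sigma$ be a saucer with flat top in which the top has been replaced by
$\Gamma(t^2,1)$. It is obtained by rotating an arc, so it is a sphere. Consider
the disjoint union of the $S^{n-1}$-spinning of $\hat K$ about the $z$-axis and
a small saucer around that axis. Joining the two facing cusp edges produces
$\Sigma$. This operation is the rotation of a saddle cobordism supported away
from the axis, so it is realized by an exact Lagrangian cobordism \cite{Go}. By
Lemma \ref{lmaclosure}, $\Sigma$ is non-acyclic.

Let $\kappa$ be proper, zero on $[-1,1]$, and such that $t\kappa'>0$ elsewhere.
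Let $\lambda$ equal $|t|$ near $0$, equal $1$ for $|t|\ge1$, and be smooth and
positive for $t\ne0$. Define $\Sigma^0$ by using the top
$\Gamma(\kappa,\lambda)$ instead, with a bottom sheet which is not horizontal
over $u=0$. If the saucer is wide and deep enough, linear interpolation of the
functions gives a Legendrian isotopy from $\Sigma$ to $\Sigma^\epsilon$.

Before perturbation, all these fronts arise from those for $n=2$ by rotation in
$x$. Make $\Sigma^0$ and $Q^1$ chord generic for $n=2$ by perturbations
symmetric under $x\mapsto-x$, and rotate. A chord over $x=0$ remains
transverse. A symmetric pair of chords becomes a Morse--Bott family $S^{n-2}$,
which we perturb into two transverse chords.
\end{proof}

\section{Exchanging Reeb chords}\label{secexch}
In this section $n\ge3$. We show that chords of equal length can be pushed into
the vertex of the cone and released in another direction, where their number is
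different. We then bound the number of chords that remain.

\subsection{The local model}
Let $(e,e')$ be $(e_3,e_1)$ or $(e_1,e_3)$, and let $(e,v_i,0)$ be the points
of $Q$ over $e$. Let $J$ be a segment orthogonal to $e$ whose interior contains
$0$ and all $2v_i$. For $h\ne0$ put
$$
Z=\{(se,v)\colon0\le s\le1,\ v\in J\}\subset\C^n,\qquad P=\{u=e,\ z=h\}.
$$
Then $Z$ is an isotropic rectangle and $P$ is a Legendrian plane. The chords
between $P$ and $Q$ lie over the points $(e,v_i)$ and have length $|h|$.

\begin{lma}\label{lmalocal}
For every neighborhood $U$ of $Z$ there is a Legendrian isotopy from $P$ to
some $P'$, compactly supported over $U$ and through graphs over $v$-space with
$|z-h|<\frac12|h|$, with the following property. For some $\delta>0$, the
intersection $\Pi(P')\cap\Pi(Q)$ consists exactly of the points of $\Pi(Q)$
with $u=\delta e'$, and near them $P'=\{u=\delta e',\ z=h\}$.
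\end{lma}
\begin{proof}
A function $g(v)$ defines the Legendrian submanifold
$$
P_g=\{u=\nabla g(v),\ z=h+v\cdot\nabla g(v)-g(v)\}.
$$
Write $v=\tau e+y$ and $u=se+\xi$, with $y$ and $\xi$ orthogonal to $e$. Then
$P=P_\tau$. Let $\beta(y)\in[0,1]$ be a cut-off function which equals $1$ near
$J$. Let $\psi$ be a compactly supported function on $\R$ which equals the
identity near $0$ and satisfies $-a\le\psi'\le1$, where $0<a<1$. Put
$g=\tau-\eta\,\beta(y)\,\psi(\tau/\eta)$. On $P_g$ we have
$$
s=1-\beta(y)\psi'(\tau/\eta)\in[0,1+a],\qquad
\xi=-\eta\,\psi(\tau/\eta)\nabla\beta(y),\qquad z=h+O(\eta).
$$
Choose $a$ small and the support of $\beta$ close to $J$. Then for small
$\eta>0$ the linear interpolation from $\tau$ to $g$ gives an isotopy supported
over $U$.

By (Q1) the sets $\Pi(P_g)\cap\Pi(Q)$ are uniformly bounded. As $\eta\to0$ they
can accumulate only at points of $\Pi(Q)$ with $u=se$ and $0\le s\le2$. These
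points have $v=sv_i\in J$. Hence, for small $\eta$, $\beta=1$ near every
intersection point. At such a point $\xi=0$, so $v=sv_i$ for some $i$. Thus
$\tau=0$, and therefore $s=1-\psi'(0)=0$. So $\Pi(P_g)$ meets $\Pi(Q)$ only at
the vertex.

The function $g$ vanishes near $v=0$. Let $\omega(v)$ be a cut-off function
supported in this neighborhood and equal to $1$ near $0$, and add
$\delta\,\omega(v)\,e'\cdot v$ to $g$. Over the support of $\omega$ we now have
$u=O(\delta)$, so by (Q1) every intersection point has $v=O(\delta)$. For small
$\delta$ we have $u=\delta e'$ and $z=h$ throughout this region.
\end{proof}

\subsection{The exchange}
Degrees are taken modulo the Maslov number, so conditions on them are empty if
the Maslov number is $1$.

\begin{prp}\label{prpexch}
Let $L^0$ be conical, with Maslov number $0$ or $1$. Three chords of length
$\ell$ and degrees $d,d,d\pm1$ can be exchanged for one chord of length $\ell$
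and degree $d$, and conversely. The result is again conical, its other chords
are unchanged, and its smoothing is Legendrian isotopic to $L^\epsilon$.
\end{prp}
\begin{proof}
Consider the model with $h=\mp\ell$. By (Q2) the chords between $Q$ and the
plane $\{u=e_3,\ z=h\}$ have degrees $d,d\pm1,d$ for a suitable grading of the
plane. For the same grading of the parallel plane over $e_1$, the single chord
has degree $d$. Take $e=e_3$ if three chords are given and $e=e_1$ if one is
given. Match the given chords $c_i$ with those of the model according to their
degrees. Each $c_i$ then has a $Q$-end and a $P$-end.

We construct a chart $\phi$ near $Z$ which is the identity near $0$ and
satisfies
\begin{equation}\label{eqchart}
\phi^{-1}(L^0)=Q\cup P\quad\text{over a neighborhood $U$ of $Z$}.
\end{equation}
The graph $\Theta=Z\cap\Pi(Q\cup P)$ consists of the edge $\{e\}\times J$ and
the rays from $0$ to the points $(e,v_i)$. Choose arcs in $L^0$ which leave the
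vertex along these rays and run to the $Q$-ends of the $c_i$. Since $n\ge3$,
these arcs and those chosen below can be taken embedded, with disjoint
interiors which avoid all endpoints of chords. By Weinstein's theorem, the
identity near $0$ extends to a chart near the rays which takes $Q$ into $L^0$
and the rays to the arcs. Germs of Lagrangian submanifolds transverse to a
given one are all equivalent. So we may arrange that near $(e,v_i)$ the map
$\varphi$ takes $\Pi(P)$ to the other sheet of $\Pi(L^0)$. Then $\phi$ takes
$P$ itself into $L^0$ there, because $c_i$ has length $\ell=|h|$.

If three chords are given, two subintervals of $\{e\}\times J$ lie between
double points. Choose corresponding arcs in $L^0$ between the $P$-ends,
extending the pieces already defined. Each arc closes up a cycle through two
double points $c_i,c_j$; push this cycle off the vertex inside $Q$. The tangent
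planes along the cycle, joined at the two corners as in the definition of the
degree, form a loop of Lagrangian planes. Suitably oriented, it has Maslov
index $|c_i|-|c_j|$ modulo the Maslov number. This index equals that of the
corresponding loop in the model: by hypothesis if the Maslov number is $0$, and
after a change of the arc if it is $1$.

Equality of the two indices modulo $2$ says that the identifications of $P$
with $L^0$ at the ends of the arc are coherently oriented along it. Therefore,
by Weinstein's theorem again, $\phi$ extends to a chart near $\Theta$ with
$\phi^{-1}(L^0)=Q\cup P$. The two indices then differ by twice the class of
$d\varphi$ along the cycle in $\pi_1(\Sp(2n))=\Z$. So this class is zero, and
$d\varphi$ extends over $Z$. If one chord is given, $\Theta$ is a tree and
neither extension is obstructed. Lemma \ref{lmaext} with $X=\Pi(L^0)$ now gives
\eqref{eqchart}.

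Shrink $U$ so that $|z|<\frac14\ell$ on $Q$ over $U$, and transplant the
isotopy of Lemma \ref{lmalocal} by $\phi$. The moving sheet has
$|z|>\frac12\ell$ in the model. So it stays disjoint from $Q$, and from
$Q^\epsilon$ for small $\epsilon$, and we obtain a Legendrian isotopy of
$L^\epsilon$. Since $0\notin\Pi(P')$, the modified $L^0$ is conical. Its new
chords are transverse and have length $\ell$. The moving sheet remains a graph
over $v$-space, and the tangent planes of such graphs form a contractible set.
Hence near the new chords $P'$ has the grading of a parallel translate of $P$,
and the degrees are as stated.
\end{proof}

\subsection{Counting the remaining chords}
The {\em weight} of a family of chords is $\sum(-1)^{|c|}\in\Z$ if the Maslov
number is $0$. If the Maslov number is $1$ it is the number of chords modulo
$2$, which we give absolute value $0$ or $1$. In both cases we write
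$\sigma(L)$ for the weight of all chords of $L$.

\begin{lma}\label{lmaweight}
In the situation of Proposition \ref{prpexch}, a non-empty family of chords of
one length and of weight $s$ can be exchanged for $|s|$ chords if $s\ne0$, and
for two chords if $s=0$.
\end{lma}
\begin{proof}
This is immediate for Maslov number $1$. For Maslov number $0$, let $p_j$
denote a pair of chords of degrees $j,j+1$. In the presence of another chord of
degree $d$ we may add or remove $p_d$ or $p_{d-1}$. It follows that any $p_j$
can be added to a non-empty family. For $j>d$, add $p_d,\dots,p_j$ and then
remove $p_{j-1},\dots,p_d$; the case $j<d$ is symmetric. Two non-empty lists of
degrees of the same weight become equal after adding such pairs to both, and
all these moves are reversible.
\end{proof}

\begin{prp}\label{prpcount}
There is an absolute constant $C_0$ with the following property. Let $L$ be
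connected, chord generic and non-acyclic, with Maslov number $0$ or $1$, and
suppose that its chords have $k$ different lengths. Then there is a chord
generic non-acyclic Legendrian submanifold diffeomorphic to $L$, with the same
Maslov number, which has at most $\max(\iota(L),k)+C_0$ chords.
\end{prp}
\begin{proof}
We first arrange that $|\sigma(L)|\le\iota(L)+1$. This is automatic unless $n$
is odd and the Maslov number is $0$. In that case consider the link of two
nearby copies of the standard sphere, which is non-acyclic by Lemma
\ref{lmaclosure}(d). After perturbation it has two pure chords, both odd, and
four mixed chords. If the components are oriented in parallel, the two long
mixed chords are odd and the two short ones have opposite parities. So the
mixed chords contribute $-2$ to $\sigma$, and they contribute $+2$ if the
orientation of one component is reversed. Joining both components to $L$ by
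oriented $1$-handles adds two even chords. In total $\sigma(L)$ changes by
$\mp2$. Using many translates of this link at once, we achieve
$|\sigma(L)|\le1$ at the cost of at most seven new lengths.

Let $\ell_1,\dots,\ell_k$ now denote the lengths after this step, and let
$\ell_\infty$ be larger than all of them. Choose signs $s_i=\pm1$ such that
$$
k+\Bigl|\sigma(L)-\sum_is_i\Bigr|\le\max\bigl(|\sigma(L)|,\,k+1\bigr).
$$
Take a saucer with one chord, of length $2\ell_\infty$. Along disjoint gradient
lines of its difference function we can create any number of cancelling pairs
of critical points with values $\ell_i$ and $\ell_\infty$, where the lower
point has index $0$ or $1$ as we wish. Do this so that the chords of length
$\ell_i$ on $L$ and the saucer together have weight $s_i$. The chords of length
$\ell_\infty$ then have weight $\sigma(L)-\sum_is_i$.

Let $L^0$ be the connected sum of $L$, the saucer and $\Sigma^0$, formed away
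from the vertex. Its smoothing is the connected sum with $\Sigma^\epsilon$, so
it is non-acyclic and diffeomorphic to $L$, with the same Maslov number. Apply
Lemma \ref{lmaweight} to the $k+1$ families above, and then smooth. These
families leave at most $k+|\sigma(L)-\sum_is_i|+2$ chords. The other chords are
the one of length $2\ell_\infty$, the two on the connecting handles, and those
of $\Sigma^\epsilon$. Their number is an absolute constant by Lemma
\ref{lmasphere}.
\end{proof}

\section{Examples}\label{secex}
In this section we prove the upper bounds in \eqref{eqtorus} and \eqref{eqall}.

\begin{thm}\label{thmfew}
There is an absolute constant $C$ such that the following holds for all
$n\ge3$. Every closed connected $n$-manifold $M$ with $TM\otimes\C$ trivial has
a self-transverse exact Lagrangian immersion $f\colon M\to\C^n$ whose
Legendrian lift is embedded and has non-zero contact homology over $\Z_2$, and
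for which
$$
R(f)\le\max\bigl(\iota(M),\,4n\bigr)+C .
$$
For $M=T^n$ one can achieve $R(f)\le\log_2n+C$. If $M$ is orientable, the
Maslov class of $f$ can be taken to be zero.
\end{thm}
\begin{proof}
Apply Proposition \ref{prpcount} to the embeddings of Lemmas \ref{lmageneral}
and \ref{lmatorus} below. For tori with $n\le5$ the second bound follows from
the first after increasing $C$.
\end{proof}

\begin{rmk}
For example, all closed connected orientable $3$-manifolds have such immersions
with at most $12+C$ double points. The Legendrian lifts in the theorem are not
loose, since loose Legendrian submanifolds have zero contact homology. If $M$
is spin, their contact homology over $\Z[H_1(M)]$ is non-zero as well, because
that DGA maps unitally to the one over $\Z_2$.
\end{rmk}

\subsection{Arbitrary manifolds}
\begin{lma}\label{lmageneral}
Every $M$ as in Theorem \ref{thmfew} has a chord generic non-acyclic Legendrian
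embedding whose chords have at most $4n+20$ different lengths. Its Maslov
number is $0$ if $M$ is orientable and $1$ otherwise.
\end{lma}
\begin{proof}
Changing a framing by a map $M\to U(1)$ changes its Maslov class by an
arbitrary element of $2H^1(M;\Z)$. So $M$ has a framing with the stated Maslov
number. If $M$ is orientable and $n$ is even, then $\chi(M)$ is even. In that
case take boundary connected sums of $M\times[0,1]$ with copies of
$S^1\times D^n$ or $S^2\times D^{n-1}$, framed as domains in $\R^{n+1}$, to get
a framed cobordism $W'$ between $M$ and a connected manifold $N$ with
$\chi(N)=0$. In the other cases put $N=M$ and $W'=M\times[0,1]$.

By \cite[Theorem 1.1 and Corollary 1.3]{EEMS}, a closed connected framed
manifold of dimension $n\ge3$ which is non-orientable or has $\chi=0$ has a
chord generic Legendrian embedding, inducing its framing, with at most two
chords. Embed $N$ in this way. Let $g>0$ be a Morse function on $N$ whose
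critical values depend only on the index and whose critical points avoid the
endpoints of chords. For $i=0,1,2$ let $N_i$ be the $1$-jet graph of
$i\epsilon g$ in a standard neighborhood of $N$. By Lemma \ref{lmaclosure}(d)
and (c), the link $L_-=N_0\cup N_1\cup N_2$ is non-acyclic. Resolve the triple
points of $\Pi(L_-)$ by using the same perturbation in the Morse charts of all
critical points of a given index. The chords near critical points then have at
most $3(n+1)$ lengths, and there are at most $18$ other chords.

The interior connected sum $W$ of $N\times[0,1]$ and $W'$ is a connected framed
cobordism between $L_-$ and $M$, with the same Maslov number as $M$. Decompose
it into handles starting from $M$, without handles of index $0$ or $n+1$. The
core of each $1$-handle can be closed up by an arc in $M$ to a loop of Maslov
index zero. Sliding a foot of the handle along this arc exhibits the handle as
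a boundary connected summand $S^1\times D^n$. Its framing is the one induced
from $S^{n+1}$, since the Maslov index detects the fundamental group of the
unitary group. Replace this summand by $D^2\times S^{n-1}$, which has the same
framed boundary. This trades the $1$-handle for an $(n-1)$-handle.

Read from $L_-$, the new cobordism has handles of indices $1,\dots,n-1$ only.
So it is a composition of $n-1$ one-step cobordisms. By Lemma \ref{lmasurgery}
each of them adds at most one length, and by Lemma \ref{lmaclosure}(a) the
resulting embedding of $M$ is non-acyclic.
\end{proof}

\subsection{Tori}
\begin{lma}\label{lmatorus}
For $n\ge6$, $T^n$ has a chord generic non-acyclic Legendrian embedding of
Maslov number $0$ whose chords have at most $\log_2n+4$ different lengths.
\end{lma}
\begin{proof}
Give $T^n$ a stable parallelization which extends over $D^2\times T^{n-1}$. Let
$T^{(j)}$ be the $j$-skeleton of the product cell structure, and put
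$X_j=T^n/T^{(j-1)}$ and $m=\lfloor n/2\rfloor$. We construct stably
parallelized cobordisms $W_j$ from $T^n$ to manifolds $M_j$, with handles of
indices between $2$ and $j$, such that $W_j\simeq X_j$. We start with
$W_1=T^n\times[0,1]$.

Given $W_j$ with $j<m$, put $j'=\min(2j,m)$ and
$Y=T^{(j'-1)}/T^{(j-1)}\subset X_j$. We claim that $Y$ is homotopy equivalent
to a wedge of spheres. This is clear for $j=1$. For $j>1$, the coordinate
projections give a map from $Y$ to the product of the spheres $S^{|I|}$, where
$I\subset\{1,\dots,n\}$ and $j\le|I|<j'$. Since $\dim Y<2j$, the map deforms
into the wedge of these spheres. It is then a homology isomorphism of simply
connected complexes, which proves the claim.

The pair $(W_j,M_j)$ is $(n-j)$-connected and the spheres have dimension less
than $n/2$. They are therefore represented by disjoint embedded spheres in
$M_j$. Handles can be attached along them so that the stable parallelization
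extends \cite[Sections 5 and 6]{KM}. This one-step cobordism gives
$W_{j'}\simeq X_j/Y=X_{j'}$. After at most $\log_2n$ steps we reach $W_m$, and
$M_m$ is $(m-1)$-connected.

The manifold $M_m$ bounds a compatibly stably parallelized manifold $W'$, which
we make $(m-1)$-connected by surgery \cite{KM}. By Lefschetz duality, the
reduced homology of $W'$ lies in degrees $m,\dots,n+1-m$ and is free in the top
one. By Smale's theorem on minimal handle decompositions \cite{Sm}, $W'$ is
built from a ball by attaching handles of these indices, of which there are at
most three. Remove the ball from $W'\cup W_m$. What remains is a framed
cobordism of Maslov class zero from the standard sphere to $T^n$. It is a
composition of at most $\log_2n+3$ one-step cobordisms, with handles of indices
between $m$ and $n-1$. Now apply Lemmas \ref{lmasurgery} and
\ref{lmaclosure}(a).
\end{proof}

\section{Lower bounds on double points}\label{secdbpt}
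In this section we prove \eqref{eqcup}, and then extend \eqref{eqhalf}.
Throughout, $L$ is closed, connected and chord generic, and $n\ge1$.

\subsection{The estimate for non-zero contact homology}
\begin{thm}\label{thmcup}
Suppose that $L$ has non-zero contact homology over $\Z_2$ and that its chords
have $k$ different lengths. Then
$$
\cl(L)\le3(2^k-1).
$$
In particular, $\Pi(L)$ has at least $\log_2(1+\frac13\cl(L))$ double points.
\end{thm}
Since $\cl(T^n)=n$, this gives the lower bound in \eqref{eqtorus}. We first set
up the complexes used in the proof. Let $\ell_1<\dots<\ell_k$ be the lengths,
and put $\ell_0=0$. Choose generic functions $g_0,\dots,g_m$ on $L$. Let $L_i$
be the $1$-jet graph of $\epsilon g_i$ in a standard neighborhood of $L$, moved
down by $iH$ in the $z$-direction, where $H$ is large and $\epsilon$ is small.

For $i<j$, each chord between $L_i$ and $L_j$, or {\em $(i,j)$-chord},
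corresponds to an ordered pair $(p,p')$ of points of $L$ with
$\Pi(p)=\Pi(p')$. Either $p=p'$ is a critical point of $g_i-g_j$, and we speak
of a {\em Morse chord}, or $p$ and $p'$ are the endpoints of a chord of $L$ in
either order. Define its {\em level} to be
$z(p)-z(p')\in\{0,\pm\ell_1,\dots,\pm\ell_k\}$. Its length is the sum of
$(j-i)H$ and its level, up to an error $O(\epsilon)$.

Let $B=\End(V)$ and choose representations $\rho_i\colon\A(L_i)\to B$. Let
$E_{ij}$ be the space of $B$-valued functions on the set of $(i,j)$-chords. For
$\xi\in E_{ij}$ and $\eta\in E_{jl}$, define $\delta\xi\in E_{ij}$ and
$\xi\eta\in E_{il}$ by
\begin{align*}
(\delta\xi)(c)&=\sum\rho_i(\mathbf a)\,\xi(c')\,\rho_j(\mathbf a'),\\
(\xi\eta)(c)&=\sum\rho_i(\mathbf a)\,\xi(c')\,\rho_j(\mathbf a')\,\eta(c'')\,
\rho_l(\mathbf a'').
\end{align*}
The sums run over the words $\mathbf ac'\mathbf a'$ and
$\mathbf ac'\mathbf a'c''\mathbf a''$, respectively, of the differential
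$\pa c$ for the link $\bigcup_iL_i$. Here $c'$ is an $(i,j)$-chord, $c''$ is a
$(j,l)$-chord, and bold letters are words of pure chords. The identity
$\pa^2=0$ gives $\delta^2=0$ and
$\delta(\xi\eta)=(\delta\xi)\eta+\xi(\delta\eta)$.

We drop the subscripts, and write $E^{\ge a}$ and $E^{>a}$ for the functions
supported on chords of level $\ge a$ and $>a$. Call $\xi\in E^{\ge0}$
{\em reduced} if it vanishes on the Morse chords of index $0$.

\begin{lma}\label{lmacopies}
For small $\epsilon$ the following hold.
\begin{itemize}
\item[(a)] The complex $(E,\delta)$ is acyclic.
\item[(b)] $\delta E^{\ge a}\subset E^{\ge a}$ and
$E^{\ge a}E^{\ge b}\subset E^{\ge a+b}$.
\item[(c)] The complex $E^{\ge0}/E^{>0}$ and its product are graded by the
Morse index. Its cohomology is $H^\ast(L;\Z_2)\otimes B$, with the cup product.
\item[(d)] If $\xi$ is reduced and $a\ne0$, then
$\xi E^{\ge a}\subset E^{>a}$ and $E^{\ge a}\xi\subset E^{>a}$.
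\end{itemize}
\end{lma}
\begin{proof}
Let $F_{ij}$ be the complex of free $\CC(L_i)$-$\CC(L_j)$-bimodules generated
by the $(i,j)$-chords. A horizontal translation of $L_j$ is a Legendrian
isotopy of $L_i\cup L_j$ which removes all these chords. By invariance of the
DGA, $F_{ij}$ is stably isomorphic to the zero complex \cite[Section 2]{DG},
and so it is contractible. Since $E_{ij}$ is the complex of bimodule maps
$F_{ij}\to B$, (a) follows.

The area of a holomorphic disk is the length of its positive chord minus the
lengths of its negative chords. The multiples of $H$ cancel and there are only
finitely many levels, so (b) holds for small $\epsilon$. Call a disk {\em thin}
if the level of its positive chord equals the sum of the levels of its mixed
negative chords. Only thin disks are relevant to (c) and (d). A thin disk has
no pure chords and has area $O(\epsilon)$. By monotonicity it lies within
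distance $O(\sqrt\epsilon)$ of its boundary, and hence in a regular
neighborhood $\mathcal N$ of $\Pi(L)$.

Suppose that all corners of a thin disk are Morse chords, and lift the disk to
the universal cover of $\mathcal N$. There the preimage of $\Pi(L)$ is a union
of embedded copies of the universal cover of $L$. The boundary follows one of
them, and by monotonicity the whole disk stays close to that copy. Thus the
disk factors through the immersed Weinstein neighborhood of the zero section in
$T^\ast L$. Conversely, by the same area estimate, disks in $T^\ast L$ with
boundary on the graphs of $\epsilon\,dg_i$ stay in this neighborhood. So these
disks define the Floer complexes of the graphs and their triangle products.
These are graded by the Morse index and compute the cohomology ring of $L$
\cite{Fl2,FO}. This proves (c).

For (d), consider a thin triangle with one negative Morse corner $q$ and two
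corners of level $a\ne0$. Its boundary determines a null-homologous loop in
$\Pi(L)\simeq\mathcal N$, which changes sheets exactly at the latter two
corners. Now $\Pi(L)$ is homotopy equivalent to the wedge of $L$ with one
circle for each double point. Hence the two corners lie at the same double
point. Having the same level, they correspond to the same pair $(p,p')$.
Moreover, the two loops in $L$ formed by the boundary, based at $p$ and $p'$,
add up to zero in $H_1(L)$. With corresponding capping paths the two chords
have the same degree, while $q$ has degree $\ind(q)-1$. The formal dimension of
the triangle is therefore $-\ind(q)$, and it is rigid only if $\ind(q)=0$. A
reduced $\xi$ vanishes on such $q$, which proves (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcup}]
Let $m=3\cdot2^k-2$ and let $\gamma_1,\dots,\gamma_m\in H^\ast(L;\Z_2)$ be
homogeneous classes of positive degree. We must show that their product
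vanishes. We regard $\gamma_i\otimes1$ as a cohomology class of
$E_{i-1,i}^{\ge0}/E_{i-1,i}^{>0}$.

We first claim that, for $0\le j\le k$, the product of any $2^j$ consecutive
classes has a reduced representative $\xi$ with $\delta\xi\in E^{>\ell_j}$. For
$j=0$ take a Morse cocycle. For $j>0$ let $\xi'$ and $\xi''$ be such
representatives for the two halves of the product. Their coboundaries lie in
$E^{>\ell_{j-1}}=E^{\ge\ell_j}$. By Lemma \ref{lmacopies}(d),
$$
\delta(\xi'\xi'')=(\delta\xi')\xi''+\xi'(\delta\xi'')\in E^{>\ell_j},
$$
and $\xi'\xi''$ is reduced by (c). This proves the claim.

Divide the $m$ classes into consecutive blocks of sizes
$2^k,2^k,2^{k-1},\dots,2$. Let $\omega,\xi_k,\xi_{k-1},\dots,\xi_1$ be the
representatives given by the claim. Since $E^{>\ell_k}=0$, $\omega$ is a
cocycle. By (a), $\omega=\delta\beta_k$ for some
$\beta_k\in E=E^{\ge-\ell_k}$. Put $\beta_{j-1}=\beta_j\xi_j$. We show by
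descending induction that
$$
\beta_j\in E^{\ge-\ell_j},\qquad
\delta\beta_j\equiv\omega\,\xi_k\cdots\xi_{j+1}\pmod{E^{>0}},
$$
where products are bracketed from the left. Assume this for some $j\ge1$. By
(d), $\beta_j\xi_j\in E^{>-\ell_j}=E^{\ge-\ell_{j-1}}$. By (b), the term
$\beta_j(\delta\xi_j)$ of $\delta\beta_{j-1}$ lies in $E^{>0}$, and so does
$E^{>0}\xi_j$. This gives the statement for $j-1$.

For $j=0$ we find that $\omega\xi_k\cdots\xi_1$ is a coboundary in
$E^{\ge0}/E^{>0}$. Hence $\gamma_1\cdots\gamma_m\otimes1=0$, and so
$\gamma_1\cdots\gamma_m=0$.
\end{proof}

\subsection{The estimate by Betti numbers}\label{ssecrank}
Let $\Lambda$ be a field, equal to $\Z_2$ unless $L$ is spin, and take DGA's
and tensor products over $\Lambda$. A ring has the {\em rank property} if no
free module of finite rank over it maps onto a free module of larger rank.

\begin{thm}\label{thmrank}
Suppose that $\A(L)$ has a representation in a $\Lambda$-algebra $B$ such that
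$B\otimes B^{\rm op}$ has the rank property. Then $\Pi(L)$ has at least
$\frac12\dim H_\ast(L;\Lambda)$ double points.
\end{thm}
\begin{proof}
We use the complex $F=F_{01}$ of \cite[Section 2]{DG}, but replace the
dimension count made there by a contracting homotopy $h$ of $F$. Split
$F=F_-\oplus F_0\oplus F_+$ according to the sign of the level. The
differential does not increase the level. Each of $F_\pm$ is free of rank $R$,
the number of double points. The subquotient $F_0$ is induced from a complex
over $\Lambda$ with homology $H_\ast(L;\Lambda)$, see \cite{EES,DG}.

Put $G=\CC(L_0)\otimes H_\ast(L;\Lambda)\otimes\CC(L_1)$, with zero
differential. Since $\Lambda$ is a field, there are chain maps
$i\colon G\to F_0$ and $p\colon F_0\to G$ with $pi=1$. Extend $p$ by zero on
$F_\pm$. Then $p\pa$ vanishes on $F_-\oplus F_0$, and $\pa i$ takes values in
$F_-$. The identity
$$
1=p(\pa h+h\pa)i=(p\pa)(hi)+(ph)(\pa i)
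$$
therefore shows that $(p\pa,\,ph)\colon F_+\oplus F_-\to G$ is onto. This is a
bimodule map once the left action on its source is twisted by the parity
automorphism, which does not affect freeness.

By invariance of the DGA, both $\CC(L_0)$ and $\CC(L_1)$ map to $B$. Extending
scalars gives a surjection of free $B\otimes B^{\rm op}$-modules from rank $2R$
onto rank $\dim H_\ast(L;\Lambda)$, and the theorem follows.
\end{proof}

\begin{rmk}
The hypothesis holds if $B\ne0$ and all finitely generated subalgebras of $B$
have subexponential growth. This includes matrix algebras, the case treated in
\cite{DG}. Indeed, the growth condition passes to $B\otimes B^{\rm op}$. A
surjection from rank $r$ onto rank $s$ splits, and so gives an injection from
rank $s$ into rank $r$. If $B_j$ is the span of the products of at most $j$
entries of its matrix, then $s\dim B_j\le r\dim B_{j+1}$. For $s>r$ this forces
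exponential growth. By Theorem \ref{thmfew}, the hypothesis on $B$ cannot be
dropped.
\end{rmk}

\end{document}
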